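\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm, textheight=22cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rpn}{\R_+^n}
\newcommand{\Rpnn}{\R_+^{n\times n}}
\newcommand{\LC}{\operatorname{L}(C(A))}
\newcommand{\lin}{\operatorname{Lin}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{On strict visualization, subeigenvectors and heaviest cycles\\ in max algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The aim of this note is a short, self-contained proof of the theorem of
Sergeev, Schneider and Butkovi\v{c} that the strict visualizers of a nonnegative
matrix form the relative interior of its max algebraic subeigencone. The proof
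rests on one two-sided estimate, which compares a scaled entry with the weight of
the heaviest cycle through that entry. It needs neither the max algebraic spectral
theorem nor any theorem on polyhedra. The estimate also measures how strict a
visualization is.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem on strict
visualization. Let $A$ be a nonnegative matrix with maximum cycle geometric mean
$\lambda(A)>0$. A diagonal similarity \emph{strictly visualizes} $A$ if it makes
the entries on critical cycles equal to $\lambda(A)$ and all other entries
smaller. Sergeev, Schneider and Butkovi\v{c} \cite[Theorem 3.7]{SSB} identified
these scalings with the relative interior of the cone of subeigenvectors. Their
theorem also gives the linear hull of this cone, decides when an eigenvector is a
strict visualizer, and constructs strict visualizers from the Kleene star. We
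prove all four assertions, for reducible as well as irreducible matrices, see
Theorem~\ref{main}.

Section 2 fixes the notation and proves the one fact about Kleene stars that we
need. Section 3 contains the estimate, Lemma~\ref{est}, and the main theorem. The
original argument imports the spectral theory of max algebra, including the
description of all eigenvectors, and a lemma on the implicit equalities of a
polyhedron \cite[Theorem 2.8 and Lemma 3.6]{SSB}. We use neither, and the proof
of Theorem~\ref{main} quotes no result. In Section 4 we recover the two remaining
principal results of \cite{SSB}, on rescaling a visualized matrix and on the
dimension of the subeigencone, see Theorems~\ref{blocks} and~\ref{dim}.

The only earlier proof of the whole theorem known to us is that of \cite{SSB}, to
which the accounts \cite{Ser09,Ser11} refer. We keep from it the idea of testing
the edge $(i,j)$ on the $i$th column of the Kleene star. Joswig and Loho
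\cite[Lemmas 3 and 5]{JL} determine the implicit equalities and the dimension of
the corresponding min-plus polyhedron. For irreducible matrices, the existence of
a strict visualizer also follows from max balancing \cite{SS}. Strict
subsolutions in weak KAM theory \cite{FS,Zav} are analogues of strict
visualizers, and they too are obtained by averaging.

\section{Subeigenvectors and heaviest paths}

We write $[n]=\{1,\ldots,n\}$ and $a\oplus b=\max(a,b)$, and we denote by
$\otimes$ the matrix product in which sums are replaced by maxima. Inequalities
between vectors are componentwise.

Let $A=(a_{ij})\in\Rpnn$. Every pair $(i,j)\in[n]\times[n]$ is an \emph{edge}, of
weight $a_{ij}$. An \emph{$i\to j$ path} is a sequence of consecutive edges
leading from $i$ to $j$, with repetitions allowed. Its \emph{weight} is the
product of the weights of its edges, and the empty $i\to i$ path has weight $1$.
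A \emph{cycle} is a nonempty closed path. The matrix is \emph{irreducible} if for
all $i,j$ some $i\to j$ path has positive weight.

The greatest geometric mean of the edge weights of a cycle is denoted by
$\lambda(A)$, and we assume throughout that $\lambda(A)>0$. The cycles attaining
it, and their edges, are \emph{critical}. The set of critical edges is $E_c(A)$.
An \emph{eigenvector} is a nonzero $x\in\Rpn$ such that $A\otimes x$ is a multiple
of $x$. The \emph{eigencone}, the \emph{subeigencone} and the linear space of the
critical graph are
\begin{align*}
V(A)&=\{x\in\Rpn\mid A\otimes x=\lambda(A)x\},\\
V^*(A)&=\{x\in\Rpn\mid a_{ij}x_j\leq\lambda(A)x_i\ \text{for all } i,j\},\\
\LC&=\{x\in\R^n\mid a_{ij}x_j=\lambda(A)x_i\ \text{for all }(i,j)\in E_c(A)\}.
\end{align*}
Clearly $V^*(A)$ contains $V(A)$ and is closed under nonnegative linear
combinations. Its linear hull is denoted by $\lin(V^*(A))$. Its interior within
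that hull is the \emph{relative interior} $\ri(V^*(A))$.

A matrix $A$ is \emph{visualized} (resp.\ \emph{strictly visualized}) if its
critical entries equal $\lambda(A)$ and the others are at most (resp.\ less than)
$\lambda(A)$. For a positive vector $x$ put $X=\diag(x)$. The matrix $X^{-1}AX$
has entries $a_{ij}x_j/x_i$, so it has the same cycle weights as $A$. Hence the
set of \emph{strict visualizers}, the positive $x$ for which $X^{-1}AX$ is
strictly visualized, is
\begin{equation}\label{e:S}
S(A)=\{x\in\LC\mid x_i>0\ \text{for all } i,\quad
a_{ij}x_j<\lambda(A)x_i\ \text{for all }(i,j)\notin E_c(A)\}.
\end{equation}

None of these sets changes when $A$ is divided by $\lambda(A)$. In proofs we may
therefore assume that $A$ is \emph{definite}, that is, $\lambda(A)=1$. Then all
cycles have weight at most $1$, and the critical cycles are those of weight $1$.

For definite $A$, the \emph{Kleene star} is
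$A^*=I\oplus A\oplus(A\otimes A)\oplus\cdots$. Expanding the products shows that
$a^*_{ij}$ is the greatest weight of an $i\to j$ path. This maximum exists,
because deleting a cycle from a path does not lower its weight. Also
$a^*_{ii}=1$. We denote the $i$th column of $A^*$ by $z^i$.

Scaling by heaviest paths goes back to Gallai \cite{Gal}, Afriat \cite{Afr}, and
Fiedler and Pt\'ak \cite{FP}. The next lemma is a known form of this idea,
compare \cite[Section 3.1]{Ser09}.

\begin{lemma}\label{col}
Let $A$ be definite and $i\in[n]$. Then $z^i\in V^*(A)$, and $x\geq x_iz^i$ for
every $x\in V^*(A)$.
\end{lemma}
\begin{proof}
The edge $(k,l)$ followed by an $l\to i$ path is a $k\to i$ path, so
$a_{kl}a^*_{li}\leq a^*_{ki}$. If $x\in V^*(A)$, then applying
$x_k\geq a_{kl}x_l$ along a heaviest $j\to i$ path gives $x_j\geq a^*_{ji}x_i$.
\end{proof}

\section{Heaviest cycles, strict visualization and convexity}

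Let $A$ be definite. A cycle through the edge $(i,j)$ consists of this edge and a
$j\to i$ path, so the heaviest such cycle has weight
\[
c_{ij}:=a_{ij}a^*_{ji}.
\]
Thus $c_{ij}\leq1$, with equality exactly when $(i,j)$ is critical.

\begin{lemma}\label{est}
Let $A$ be definite, and suppose that $x-tz^i\in V^*(A)$, where $i\in[n]$ and
$t\geq0$. Then $x_i\geq t$, and for all $j\in[n]$,
\begin{equation}\label{e:est}
t\,(1-c_{ij})\ \leq\ x_i-a_{ij}x_j\ \leq\ x_i\,(1-c_{ij}).
\end{equation}
\end{lemma}
\begin{proof}
The hypothesis gives $0\leq a_{ij}(x_j-ta^*_{ji})\leq x_i-t$. This yields
$x_i\geq t$ and the left inequality. By Lemma~\ref{col}, $x=(x-tz^i)+tz^i$ lies in
$V^*(A)$ and so $x_j\geq a^*_{ji}x_i$. Multiplying by $a_{ij}$ gives the right
inequality.
\end{proof}

We can now prove \cite[Theorem 3.7]{SSB}. Its part 4 includes
\cite[Theorem 3.3]{SSB}.

\begin{theorem}\label{main}
Let $A\in\Rpnn$ have $\lambda(A)>0$.
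\begin{itemize}
\item[1.] $\lin(V^*(A))=\LC$.
\item[2.] $\ri(V^*(A))$ is the set $S(A)$ of strict visualizers, and it is
nonempty.
\item[3.] Some eigenvector of $A$ lies in $\ri(V^*(A))$ if and only if
$V^*(A)=V(A)$.
\item[4.] Let $A$ be definite and $t_1,\ldots,t_n>0$. Then $\sum_k t_kz^k$ lies
in $S(A)=\ri(V^*(A))$. If $A$ is irreducible and $\sum_k t_k=1$, then so does the
componentwise product $\prod_k(z^k)^{t_k}$.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume that $A$ is definite.

1.\ and 2.: Suppose that for each $i$ there is $t>0$ with $x-tz^i\in V^*(A)$. By
Lemma~\ref{est}, $x$ is positive, and $x_i-a_{ij}x_j$ is zero on critical edges
and positive on all others. Thus $x\in S(A)$. The supposition holds for every
positive linear combination of all the $z^k$, so $S(A)\neq\emptyset$. It also
holds for every $x\in\ri(V^*(A))$, since $z^i\in\lin(V^*(A))$. Therefore
\[
\ri(V^*(A))\subseteq S(A)\subseteq V^*(A)\subseteq\LC,
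\]
where the last inclusion is \eqref{e:est} with $t=0$. By \eqref{e:S}, the
nonempty set $S(A)$ is open in $\LC$. Hence it spans $\LC$, which proves part 1.
Being open in the linear hull of $V^*(A)$, it lies in $\ri(V^*(A))$, which proves
part 2.

3.: For $x\in S(A)$, we have $(A\otimes x)_i=x_i$ exactly when a critical edge
leaves $i$. There is such an $i$. So if $x$ is an eigenvector, then
$A\otimes x=x$, and a critical edge leaves every node. Since
$V^*(A)\subseteq\LC$, it follows that $A\otimes y=y$ for all $y\in V^*(A)$.
Conversely, if $V^*(A)=V(A)$, then any point of $S(A)$ is an eigenvector.

4.: Linear combinations were treated above. If $A$ is irreducible, then all $z^k$
are positive, and $x=\prod_k(z^k)^{t_k}$ satisfies
\[
\frac{a_{ij}x_j}{x_i}=\prod_k\Bigl(\frac{a_{ij}z^k_j}{z^k_i}\Bigr)^{t_k}.
\]
As $z^k\in V^*(A)\subseteq\LC$, no factor exceeds $1$, and on a critical edge all
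factors equal $1$. On any other edge the factor with $k=i$ is $c_{ij}^{t_i}<1$.
\end{proof}

In \cite{SSB}, part 3 is worded with ``contains the eigenvectors''. We have stated
what is proved there. It cannot be read as ``contains all eigenvectors'', as the
$2\times2$ identity matrix shows.

The saving over \cite{SSB} comes from three places. First, equality on critical
edges is obtained there by showing that the columns of $A^*$ generate $V^*(A)$
and quoting identities between the entries of $A^*$. Here it is the case $t=0$ of
\eqref{e:est}. Second, the passage from combinations of columns to the relative
interior is made there by a polyhedral lemma derived from \cite{Zie}. Here both
kinds of points satisfy the hypothesis of Lemma~\ref{est} and are treated at
once. (Stepping back from a relative interior point is a standard device of
convexity, compare \cite[Theorem 6.4]{Roc}.) Third, part 3 is deduced there from
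the descriptions of $V(A)$ and $V^*(A)$ by generators. Here it is read off the
rows of the scaled matrix.

The estimate also gives quantitative information. By its right half, no
visualization of a definite matrix puts the $(i,j)$ entry further than $1-c_{ij}$
below $1$. For irreducible $A$ the matrix $A^*$ is positive, so by Perron's
theorem it has a positive eigenvector in the sense of ordinary linear algebra.
This vector is a strict visualizer \cite[Proposition 3.5]{SSB}. In fact it
achieves a fixed fraction of the above bound in all entries simultaneously.

\begin{proposition}\label{perron}
Let $A$ be definite, and let $x$ be a positive vector with $A^*x=\rho x$ in
ordinary arithmetic. Then the entries $b_{ij}$ of $X^{-1}AX$ satisfy
\[
\tfrac1n(1-c_{ij})\leq 1-b_{ij}\leq 1-c_{ij}.
\]
\end{proposition}
\begin{proof}
We have $\rho>0$ and $x=\sum_k(x_k/\rho)z^k\in V^*(A)$. Lemma~\ref{col} gives
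$\rho x=\sum_k x_kz^k\leq nx$, so $\rho\leq n$. Now apply \eqref{e:est} with
$t=x_i/\rho$ and divide by $x_i$.
\end{proof}

No choice of scaling allows a constant larger than $1/n$ for all $A$. For
$n\geq2$ and $0<q<1$, let $a_{11}=1$ and $a_{12}=\cdots=a_{n-1,n}=a_{n1}=q$, with
zeros elsewhere. The $n$ edges of weight $q$ have $c_{ij}=q^n$. After any scaling
their product is still $q^n$, so one of them has $b_{ij}\geq q$. It remains to
note that $(1-q)/(1-q^n)\to1/n$ as $q\to1$.

\section{Scalings of a visualized matrix and the dimension of the subeigencone}

Let $N_1,\ldots,N_m$ be the node sets of the strongly connected components of the
digraph $([n],E_c(A))$. We call them \emph{classes}. A node on no critical cycle
is a class by itself, and every critical edge has both ends in one class. If $A$
is definite and $u\in V^*(A)$ is positive, then $a_{ij}=u_i/u_j$ on critical
edges. Hence
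\begin{equation}\label{e:L}
\LC=\{x\in\R^n\mid x_i/u_i\ \text{is constant on each class}\}.
\end{equation}
Let $A^C=(\alpha_{\mu\nu})$ be the $m\times m$ matrix in which $\alpha_{\mu\nu}$
is the greatest entry of $A$ in the block $N_\mu\times N_\nu$. The next statement
is \cite[Theorem 4.2]{SSB}, and the proof is essentially the one given there.

\begin{theorem}\label{blocks}
Let $A$ be definite and visualized, and let $x$ be positive. Then $X^{-1}AX$ is
visualized (resp.\ strictly visualized) if and only if $x$ takes a constant value
$\tilde x_\mu$ on each $N_\mu$ and $\alpha_{\mu\nu}\tilde x_\nu\leq\tilde x_\mu$
(resp.\ $\alpha_{\mu\nu}\tilde x_\nu<\tilde x_\mu$) whenever $\mu\neq\nu$. These
inequalities say that $\tilde x$ lies in $V^*(A^C)$ (resp.\ in its interior).
\end{theorem}
\begin{proof}
By \eqref{e:L} with $u=(1,\ldots,1)$, the critical entries remain equal to $1$
exactly when $x$ is constant on classes. Such a scaling multiplies the block
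$N_\mu\times N_\nu$ by $\tilde x_\nu/\tilde x_\mu$, which gives the stated
conditions for $\mu\neq\nu$. The diagonal blocks do not change, and their
noncritical entries are already less than $1$. Indeed, an entry $a_{ij}=1$ in such
a block forms a cycle of weight $1$ with a $j\to i$ path of critical edges.

All entries of $A^C$ are at most $1$ and some diagonal entry equals $1$. So $A^C$
is definite, and the inequalities with $\mu\neq\nu$ define $V^*(A^C)$ within
$\R_+^m$. Each is given by a nonzero linear form, so a positive solution is an
interior point exactly when all of them are strict.
\end{proof}

A subset of $V^*(A)$ \emph{generates} it if every vector of $V^*(A)$ is a
componentwise maximum of finitely many nonnegative multiples of vectors in the
subset. A \emph{basis} is a minimal generating set, and its size is the \emph{max
algebraic dimension}. We finish with \cite[Theorem 4.4]{SSB}. The identification
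of the bases in the proof is a special case of an argument of \cite{BSS}.

\begin{theorem}\label{dim}
Let $\lambda(A)>0$. The linear hull of $V^*(A)$ has dimension $m$, and every basis
of $V^*(A)$ has $m$ elements.
\end{theorem}
\begin{proof}
Let $A$ be definite and fix $u\in S(A)$. The first claim follows from \eqref{e:L}
and Theorem~\ref{main} part 1.

By Lemma~\ref{col}, $x=\bigoplus_i x_iz^i$ for all $x\in V^*(A)$, so the $z^i$
generate $V^*(A)$. If $z^i$ is a maximum of finitely many vectors of $V^*(A)$,
then one of them, say $y$, has $y_i=1$, and $z^i\leq y\leq z^i$ by the same lemma.
Thus every generating set contains a positive multiple of each $z^i$. A basis
therefore consists of one nonzero vector from each of the distinct rays spanned by
the $z^i$.

It remains to count these rays. If $i\neq j$ and $z^i,z^j$ are proportional, then
$a^*_{ij}a^*_{ji}=a^*_{ii}a^*_{jj}=1$. So $i$ and $j$ lie on a common critical
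cycle, and hence in one class. Conversely, let $i$ and $j$ lie in one class.
Applying \eqref{e:L} to $z^i$ and $z^j$ gives $a^*_{ji}=u_j/u_i$ and
$a^*_{ij}=u_i/u_j$. By Lemma~\ref{col},
\[
z^i\geq a^*_{ji}z^j\geq a^*_{ji}a^*_{ij}z^i=z^i,
\]
so $z^i$ and $z^j$ are proportional. Hence there are exactly $m$ rays.
\end{proof}

\end{document}
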